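\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\op}{\oplus}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bone}{\mathbf{1}}
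\newcommand{\K}{\mathbf{K}}
\newcommand{\SDUO}{\mathbf{SDUO}}
\newcommand{\BLDC}{\mathbf{BLDC}}
\newcommand{\DLDC}{\mathbf{DLDC}}
\newcommand{\WMLDC}{\mathbf{WMLDC}}
\newcommand{\MIX}{\mathbf{MIX}}

\title{A Sharp Linearly Distributive Fox Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The linearly distributive Fox theorem of Kudzman-Blais shows that cartesian linearly distributive categories are coreflective among symmetric medial linearly distributive categories. We extend this adjunction to linear functors which need not be strong, to distributors which need not be symmetric, and to the largest class of duoidal categories whose bimonoids inherit the distributors. We then prove a converse which assumes no medial structure. A symmetric mix linearly distributive category that is isomix, or whose mix maps are all monic or all epic, has a cartesian coreflection exactly when a canonical full subcategory is medial. Counterexamples show that the remaining hypotheses cannot be dropped, and that there is no Fox theorem for all symmetric linearly distributive categories. Along the way we construct a category with finite products and coproducts that carries infinitely many linear distributors.
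\end{abstract}

\section{Introduction}

The \emph{Fox theorem} \cite{Fox} explains products in monoidal terms. The cocommutative comonoids in a symmetric monoidal category form a cartesian category, and this construction is right adjoint to the inclusion of cartesian categories. The \emph{linearly distributive categories} (LDC) of Cockett and Seely \cite{CS97} have two monoidal products, tensor and par, related by linear distributors. A symmetric LDC is called \emph{cartesian} (CLDC) when its tensor is the product and its par is the coproduct. Bounded distributive lattices and categories with finite biproducts are the basic examples \cite{KBL}.

Kudzman-Blais proved a Fox theorem for CLDCs \cite[Thm 7.18]{KB}. Its setting is that of \emph{symmetric medial} LDCs (SMLDC). These carry a map
\[ \mu_{A,B,C,D}\colon (A\ot B)\op(C\ot D)\to(A\op C)\ot(B\op D), \]
studied earlier by Lamarche \cite{Lam} and Stra{\ss}burger \cite{Str}, which makes them duoidal in the sense of \cite{AM}. The right adjoint sends $\bX$ to its category $\B[\bX]$ of bicommutative bimonoids. That theorem asks for $\mu$ to be compatible with the distributors at all objects, and for the linear functors to be strong and symmetric. It also takes $\mu$ as given data which the functors must respect. In this paper we determine how far each of these restrictions can be relaxed.

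We first enlarge the adjunction (Theorem \ref{thm:extended}). On the cartesian side it now covers every LDC whose tensor is the product and whose par is the coproduct, with all of Cockett and Seely's linear functors between them. On the other side the distributors need only be bimonoid morphisms at bimonoids, a condition which is also necessary for $\B[\bX]$ to inherit them. Each of these enlargements is proper.

Next we remove the medial map from the hypotheses (Theorem \ref{thm:converse}). Call a symmetric mix LDC \emph{tame} if it is isomix, or its mix maps are all monic, or they are all epic. For tame $\bX$ and strong mix Frobenius functors, a cartesian coreflection exists if and only if a canonical full subcategory $\bX_c$ is medial. The medial structure is then unique, it is preserved automatically, and the coreflection is $\B[\bX_c]$. So in this range every cartesian coreflection comes from the medial rule. For instance, finite-dimensional cones have a coreflection although they are not medial, while coherence spaces have none.

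The statement one would most like is a Fox theorem for all symmetric LDCs. It is remarked in \cite{KB}, without proof, that this should not be expected. We disprove it, and show that it fails even at categories which do admit a medial structure (Theorem \ref{thm:limits}). The same theorem shows that neither the condition on distributors nor tameness can be deleted from our two positive results. The main tool is a twisting of proof nets. It also shows that a linear distributor is not determined by products and coproducts, and that a medial map is not determined by a mix LDC (Theorem \ref{thm:nonunique}). For mix LDCs which are not tame we give no substitute criterion.

The proof of Theorem \ref{thm:extended} is formal and follows the strategy of \cite{KB}, where the underlying duoidal Fox theorem is already pointed out. The description of bimonoids as functors out of the terminal category is from \cite{AM}, and Perutka \cite{Per} has developed this viewpoint into a Fox theorem for commutative 2-theories. Ferguson and Janelidze \cite[Thm 1.16]{FJ} prove a uniqueness result for duoidal structures in a different setting. Our untwisted nets are a negation-free variant of those in \cite{DP,LS}. The twisting is a split extension in the style of Baues and Wirsching \cite{BW}, and it rests on the minimality of switch and medial observed by Das and Stra{\ss}burger \cite{DS}.

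\medskip
{\bf Outline.} Section \ref{sec:background} collects the background. Section \ref{sec:extended} proves the extended Fox theorem and Section \ref{sec:converse} proves the converse. Section \ref{sec:nets} constructs the twisted nets, and Section \ref{sec:limits} proves the impossibility results.

\medskip
{\bf Conventions.}
\begin{itemize}
\item Notation follows \cite{KB}. Composition is diagrammatic and written with a semicolon. The canonical flip of a symmetric monoidal structure is $\tau$. Associators and unitors are usually suppressed.
\item Bimonoids are bicommutative. Linear functors are bilax unless they are said to be strong.
\item Categories are small relative to a fixed universe.
\end{itemize}

\section{Linearly Distributive and Duoidal Categories}\label{sec:background}

\subsection{Linearly Distributive Categories}

An {\bf LDC} has monoidal structures $(\ot,\top)$ and $(\op,\bot)$ and natural transformations
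\[ \delta^L\colon A\ot(B\op C)\to(A\ot B)\op C, \qquad \delta^R\colon (A\op B)\ot C\to A\op(B\ot C), \]
subject to the axioms (LDC.1--3) of \cite[Def 3.2]{KB}. These are equations between composites of associators, unitors and distributors. In particular (LDC.1) says that $\delta^L_{\top,B,C}$, $\delta^L_{A,B,\bot}$, $\delta^R_{A,B,\top}$ and $\delta^R_{\bot,B,C}$ are composites of unitors. In a {\bf symmetric} LDC (SLDC) both structures are symmetric and $\delta^R$ is the conjugate of $\delta^L$ by the symmetries. We call an LDC {\bf bicartesian} if its tensor is cartesian and its par is cocartesian. A {\bf CLDC} is a bicartesian SLDC.

A {\bf mix} LDC has a specified map $m\colon\bot\to\top$ for which the two induced maps $A\ot B\to A\op B$ agree. Their common value is $\mix_{A,B}$, and (LDC.1) gives
\begin{equation}\label{eq:mixunits}
\mix_{A,\bot}=1\ot m,\quad \mix_{\bot,A}=m\ot1,\quad \mix_{A,\top}=1\op m,\quad \mix_{\top,A}=m\op1 .
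\end{equation}
It is {\bf isomix} if $m$ is invertible.

A {\bf linear functor} $F$ consists of a lax $\ot$-monoidal functor $(F_\ot,m_\top,m_\ot)$, a colax $\op$-monoidal functor $(F_\op,n_\bot,n_\op)$ and four linear strengths, subject to (LF.1--5) of \cite[Def 3.19]{KB}. These eight families are its {\bf structure maps}. For the strength $\nu_{A,B}\colon F_\ot(A\op B)\to F_\op A\op F_\ot B$, one of the axioms reads
\begin{equation}\label{eq:LF3}
m_\ot;F_\ot(\delta^R_{A,B,C});\nu_{A,B\ot C}=(\nu_{A,B}\ot1);\delta^R_{F_\op A,F_\ot B,F_\ot C};(1\op m_\ot).
\end{equation}
The functor is {\bf strong} if $m_\top,m_\ot,n_\bot,n_\op$ are invertible. It is {\bf Frobenius} if $F_\ot=F_\op$ and the strengths are $m_\ot$ and $n_\op$. A {\bf linear transformation} $F\Rightarrow G$ is a pair of monoidal transformations $\alpha_\ot\colon F_\ot\Rightarrow G_\ot$ and $\alpha_\op\colon G_\op\Rightarrow F_\op$ compatible with the strengths. We write $\BLDC$ for the 2-category of bicartesian LDCs, all linear functors and all linear transformations.

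\begin{proposition}[\cite{CS97,CS99}]\label{prop:CS}
In an SLDC, a complement $A^c$ of $A$ gives adjunctions $A\ot-\dashv A^c\op-$ and $A^c\ot-\dashv A\op-$. The complemented objects include $\top$ and $\bot$ and are closed under $\ot$ and $\op$. Both components of a linear functor preserve complemented objects. A symmetric monoidal functor $F_\ot$ between $*$-autonomous categories extends to a symmetric linear functor with $F_\op A=(F_\ot(A^*))^*$.
\end{proposition}

\begin{definition}
Let $\K$ be a 2-category whose objects include the CLDCs. A {\bf cartesian coreflection} of $\bX\in\K$ is a 1-cell $\epsilon\colon\bR\to\bX$, with $\bR$ a CLDC, such that composition with $\epsilon$ is an equivalence $\K(\bC,\bR)\to\K(\bC,\bX)$ for every CLDC $\bC$.
\end{definition}

The inclusion of the full sub-2-category of CLDCs has a right biadjoint exactly when every object has a cartesian coreflection.

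\subsection{Duoidal Categories and Bimonoids}

A {\bf symmetric duoidal category} has symmetric monoidal structures $(\ot,\top)$ and $(\op,\bot)$, a natural transformation $\mu$ as in the introduction, and maps
\[\Delta_\bot\colon\bot\to\bot\ot\bot,\qquad \nabla_\top\colon\top\op\top\to\top,\qquad m\colon\bot\to\top,\]
satisfying the axioms of \cite[Defs 6.1, 6.5]{AM}. By a {\bf duoidal functor} we mean a bilax duoidal functor \cite[Def 6.50]{AM} whose lax $\op$-structure $p$ and colax $\ot$-structure $q$ are symmetric. A {\bf duoidal transformation} is monoidal for both structures. These form a 2-category $\SDUO$.

The category of {\bf bimonoids} $(A,\Delta_A,e_A,\nabla_A,u_A)$ in $\bX$ is $\B[\bX]=\SDUO(1,\bX)$. Thus duoidal functors preserve bimonoids and their morphisms, and the components of a duoidal transformation at bimonoids are bimonoid morphisms. The forgetful functor $U\colon\B[\bX]\to\bX$ is faithful and reflects isomorphisms.

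\begin{proposition}\label{prop:duo}
\begin{enumerate}[(i)]
\item The maps $p$ and $q$ of a duoidal functor are bimonoid morphisms when evaluated at bimonoids.
\item The symmetric duoidal structure of $\bX$ lifts to $\B[\bX]$. There $(\ot,\top)$ is the cartesian structure, with diagonals $\Delta_A$, and $(\op,\bot)$ is the cocartesian structure, with codiagonals $\nabla_A$.
\item A category with finite products and coproducts is symmetric duoidal. Each of its objects is a bimonoid in a unique way, and each map is a bimonoid morphism. Every functor and every natural transformation between such categories is duoidal.
\end{enumerate}
\end{proposition}

Parts (i) and (ii) are \cite[Props 4.16--4.18, 7.4, 7.5]{KB} and the proof of \cite[Thm 7.9]{KB}, whose construction of products and coproducts uses no distributor. Part (iii) is \cite[Exs 6.19, 6.68]{AM} and \cite[Prop 7.6]{KB}. The structures in (iii) are unique. Indeed, naturality and the unit axioms force $\mu;\pi_i=\pi_i+\pi_i$ and $q;\pi_i=F\pi_i$, and dually for $p$. The remaining maps have an initial domain or a terminal codomain.

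The next lemma is the duoidal Fox theorem anticipated in \cite[Rem 7.19]{KB}.

\begin{lemma}\label{lem:duofox}
If $\bC$ has finite products and coproducts, then composition with $U$ is an isomorphism $\mathbf{Cat}(\bC,\B[\bX])\cong\SDUO(\bC,\bX)$.
\end{lemma}
\begin{proof}
By uniqueness, the duoidal structure lifted to $\B[\bX]$ is the one in Proposition \ref{prop:duo}(iii), so the composition is defined. A duoidal functor $F\colon\bC\to\bX$ gives a functor $\tilde F\colon\bC\cong\B[\bC]\to\B[\bX]$. Naturality of $q$ yields
\[ q_{A,B}=\Delta_{\tilde F(A\times B)};(F\pi_0\ot F\pi_1)=U\langle\tilde F\pi_0,\tilde F\pi_1\rangle, \]
and the nullary part of $q$ is $e_{\tilde F\bone}$. The dual formulas hold for $p$. Hence $\tilde F;U=F$ as duoidal functors.

Conversely, let $G\colon\bC\to\B[\bX]$ be a functor. The diagonal which $G;U$ puts on $UGA$ is the image of $G\langle1,1\rangle;\langle G\pi_0,G\pi_1\rangle=\langle1,1\rangle$, which is $\Delta_{GA}$. The same holds for $e$, $\nabla$ and $u$, so $G$ is the lift of $G;U$. Finally, a duoidal transformation lifts because its components are bimonoid morphisms, and its lift is unique because $U$ is faithful.
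\end{proof}

\subsection{Medial Linearly Distributive Categories}

An {\bf SMLDC} is a mix SLDC with a symmetric duoidal structure, on the same monoidal structures and the same $m$, satisfying the four equations (MLDC.1) of \cite[Def 5.4]{KB} between $\mu$ and the distributors. Every CLDC is one. So is every symmetric monoidal category, with $\ot=\op$, associators as distributors and $\mu=\tau$; we call these {\bf degenerate}.

\begin{proposition}[{\cite[Props 5.9, 5.23]{KB}}]\label{prop:medial}
In an SMLDC, $\delta^L$ is a duoidal transformation, and
\begin{align}
\mu_{A,B,C,D};\mix_{A\op C,B\op D}&=(\mix_{A,B}\op\mix_{C,D});\tau^\op_{A,B,C,D},\label{eq:M1}\\
\mix_{A\ot B,C\ot D};\mu_{A,B,C,D}&=\tau^\ot_{A,B,C,D};(\mix_{A,C}\ot\mix_{B,D}).\label{eq:M2}
\end{align}
\end{proposition}

\section{Extended Linearly Distributive Fox Theorem}\label{sec:extended}

\subsection{Definitions and Examples}

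\begin{definition}
A {\bf duoidal LDC} is an LDC together with a symmetric duoidal structure on its two monoidal structures. No compatibility with the distributors is assumed. It is {\bf weakly medial} if $\delta^L_{A,B,C}$ and $\delta^R_{A,B,C}$ are bimonoid morphisms for all bimonoids $A,B,C$.

A {\bf duoidal linear functor} is a linear functor $F$, with duoidal structures on $F_\ot$ and $F_\op$, whose structure maps are bimonoid morphisms when evaluated at bimonoids. A {\bf duoidal linear transformation} is a linear transformation whose two components are duoidal.
\end{definition}

Each structure map of a composite $F;G$ is a structure map of $G$, taken at values of $F$, composed with the image under $G$ of a structure map of $F$. Hence duoidal linear functors compose. We obtain a 2-category $\DLDC$, with a full sub-2-category $\WMLDC$ on the weakly medial objects.

\begin{example}\label{ex:graded}
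Let $\bG$ be the category of $\mathbb N^2$-graded rational vector spaces. Let $\ot=\op$ be the usual tensor product with the unsigned symmetry, and let $\mu=\tau$. Put $\omega(i,k)=i_1k_2+i_2k_1$. On the component $A_i\ot B_j\ot C_k$, define both $\delta^L_{A,B,C}$ and $\delta^R_{A,B,C}$ to be $0^{\omega(i,k)}$ times the associator, where $0^0=1$. The SLDC axioms hold because $\omega$ is symmetric and biadditive. For example, both sides of the first equation of (LDC.3) have exponent $\omega(i,k)+\omega(i,l)+\omega(j,l)$ in degrees $(i,j,k,l)$.

Let $A_1=\mathbb Q[x]$ and $A_2=\mathbb Q[y]$ be the bialgebras with $x$ and $y$ primitive of degrees $(1,0)$ and $(0,1)$. The map $\delta^R_{A_1,\top,A_2}$ fixes $x$ and $y$ but kills $xy$. So $\bG$ is not weakly medial.

Let $\bH\subseteq\bG$ consist of the spaces concentrated in a single degree. A bimonoid in $\bH$ has degree $0$, since $u;e=1$. Thus $\bH$ is weakly medial, and $\B[\bH]$ is the category of all bicommutative bialgebras. But $\bH$ admits no SMLDC structure. In any such structure the scalar $m$ would be invertible, since $\Delta_\bot;(1\ot m)=1$, and then $\mix_{\mathbb Qx,\mathbb Qy}=0$ would contradict Lemma \ref{lem:isomix} below.
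\end{example}

\begin{lemma}\label{lem:const}
Let $\bC$ be a category with finite biproducts, viewed as a degenerate CLDC, and let $\bX$ be an LDC with $\top=\bot$. Let $F\colon(\bC,\times,\bzero)\to(\bX,\ot,\top)$ be lax monoidal with $m_\top$ an identity. Then $F$ and the constant functor at $\bot$ form a linear functor $(F,\bot)$.
\end{lemma}
\begin{proof}
Let $t_A\colon FA\to\top$ be the image of $A\to\bzero$. The two strengths out of $F(A\times B)$ are $F\pi_1$ and $F\pi_0$, and the other two are $t_A$ and $t_B$. Naturality and the unit laws give
\[ m_\ot;F\pi_1=t_A\ot1,\qquad m_\ot;F\pi_0=1\ot t_B,\qquad m_\ot;t_{A\times B}=t_A\ot t_B. \]
In (LF.3) and the last two equations of (LF.5), the distributor of $\bX$ has the form $\delta^L_{-,-,\bot}$ or $\delta^R_{\bot,-,-}$. In the first two equations of (LF.5), moving $t$ across the distributor by naturality gives it the form $\delta^L_{\top,-,-}$ or $\delta^R_{-,-,\top}$. So (LDC.1) removes all distributors of $\bX$. What remains of each axiom follows from the displayed identities, naturality of $m_\ot$, and the equations between projections in $\bC$.
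\end{proof}

\begin{example}
On abelian groups, take $FA=A\ot_{\mathbb Z}A$ and $m_\ot=[F\iota_0,F\iota_1]$. Then $(F,\bot)$ is a linear functor between CLDCs which is not strong.
\end{example}

\subsection{The Right Adjoint}

\begin{theorem}[{\bf Extended Fox Theorem}]\label{thm:extended}
\begin{enumerate}[(i)]
\item The inclusion $\BLDC\to\WMLDC$ is an isomorphism on hom-categories and has the right 2-adjoint $\B[-]$, with counit $U$.
\item For a duoidal LDC $\bX$, the category $\B[\bX]$ has distributors strictly preserved by $U$ if and only if $\bX$ is weakly medial.
\end{enumerate}
\end{theorem}
\begin{proof}
In a bicartesian LDC every map is a bimonoid morphism, so the LDC is weakly medial. A linear functor between two of them has unique duoidal structures on its components. All further conditions on 1-cells and 2-cells hold by Proposition \ref{prop:duo}(iii). This proves the claim about the inclusion.

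The distributors of $\bX$ lift to $\B[\bX]$ precisely when $\bX$ is weakly medial. Their naturality and the LDC axioms are then inherited, as $U$ is faithful. This proves (ii). By Proposition \ref{prop:duo}(ii), $\B[\bX]$ is then bicartesian, and $(U,U)$ with identity structure maps is a duoidal linear functor.

It remains to show that, for bicartesian $\bC$, composition with $U$ is an isomorphism
\[ \BLDC(\bC,\B[\bX])\longrightarrow\WMLDC(\bC,\bX). \]
Let $F\colon\bC\to\bX$ be a duoidal linear functor. By Lemma \ref{lem:duofox}, $F_\ot$ and $F_\op$ have unique lifts to $\B[\bX]$. Every object of $\bC$ is a bimonoid, so all structure maps of $F$ are bimonoid morphisms and lift uniquely. The linear functor axioms hold for the lifts because $U$ is faithful and strictly preserves the LDC structure. Thus the functor is bijective on objects. In the same way, the components of a duoidal linear transformation lift uniquely by Lemma \ref{lem:duofox}, and the lifts satisfy the required equations by faithfulness.
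\end{proof}

\begin{corollary}
The adjunction restricts to that of \cite[Thm 7.18]{KB}.
\end{corollary}
\begin{proof}
An SMLDC is weakly medial by Proposition \ref{prop:medial}, since $\delta^R$ is a conjugate of $\delta^L$. The 1-cells and 2-cells of \cite{KB} form a locally full sub-2-category of $\WMLDC$, by Proposition \ref{prop:duo}(i) and \cite[Prop 6.2, Rem 6.4]{KB}. The lift of such a 1-cell is strong and symmetric, because $U$ is faithful and reflects isomorphisms. Conversely, if $G$ is strong and symmetric, then $G;U$ is such a 1-cell by \cite[Thm 6.6, Prop 6.7]{KB}.
\end{proof}

Theorem \ref{thm:nonunique} will show that there are bicartesian LDCs which are not symmetric.

\section{Converse of the Fox Theorem}\label{sec:converse}

We now start from a mix SLDC with no duoidal structure. Let $\MIX$ be the 2-category of mix SLDCs, strong symmetric Frobenius linear functors preserving $m$, and natural transformations which are monoidal for both $\ot$ and $\op$. Up to its structure isomorphisms, a 1-cell preserves the distributors, the flips and the mix maps. We write $\im F$ for the full replete subcategory on the values of $F$.

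\subsection{Medial Subcategories}

\begin{definition}
Let $\bX$ be a mix SLDC.
\begin{enumerate}[(i)]
\item $\bX$ is {\bf tame} if it is isomix, or all its mix maps are monic, or all its mix maps are epic.
\item A {\bf medial subcategory} of $\bX$ is a full replete subcategory which contains $\top$ and $\bot$, is closed under $\ot$ and $\op$, and whose mix SLDC structure extends to an SMLDC structure.
\item $\bX_c$ is the full subcategory of the objects which underlie a bimonoid in some medial subcategory.
\end{enumerate}
\end{definition}

The next lemma is a relative form of \cite[Prop 5.22]{KB}.

\begin{lemma}\label{lem:isomix}
Let $F\colon\bW\to\bX$ be a 1-cell of $\MIX$, with $\bW$ an SMLDC and $\bX$ isomix. Then $\mix_{FA,FD}$ is invertible for all $A,D$.
\end{lemma}
\begin{proof}
The functor $F$ inverts all the maps \eqref{eq:mixunits}. By \eqref{eq:M1} at $(A,\top,\top,D)$, the map $F(\mix_{A\op\top,\top\op D})$ is split epic. By naturality along $1\op m$ and $m\op1$, so is $F(\mix_{A,D})$. Dually, \eqref{eq:M2} at $(A,\bot,\bot,D)$ shows that it is split monic.
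\end{proof}

\begin{lemma}\label{lem:image}
Let $F\colon\bW\to\bX$ be a 1-cell of $\MIX$, with $\bW$ an SMLDC and $\bX$ tame.
\begin{enumerate}[(i)]
\item $\im F$ is a medial subcategory.
\item If $\bY\supseteq\im F$ is a medial subcategory, with any SMLDC structure, then $F\colon\bW\to\bY$ preserves $\mu$, $\Delta_\bot$ and $\nabla_\top$.
\end{enumerate}
In particular, the SMLDC structure on a medial subcategory of $\bX$ is unique.
\end{lemma}
\begin{proof}
If $\bX$ is isomix, the mix maps of $\im F$ and of $\bY$ are invertible, by Lemma \ref{lem:isomix} applied to $F$ and to the inclusion of $\bY$. So in every case these maps are all monic or all epic. We treat the monic case; in the other, replace \eqref{eq:M1} by \eqref{eq:M2}. For each quadruple of objects, \eqref{eq:M1} then has at most one solution $\mu$.

(i) As $F$ is strong, $\im F$ contains the units and is closed under both products. Equation \eqref{eq:M1} has a solution for each quadruple in $\im F$, obtained by transporting $F(\mu)$ along isomorphisms. By uniqueness it does not depend on the choices. It is natural for \emph{all} maps of $\im F$: after composing with the monic mix map, the naturality square becomes naturality of the right side of \eqref{eq:M1}. Take $\Delta_\bot$ and $\nabla_\top$ to be the images of those of $\bW$. Every instance of an SMLDC axiom in $\im F$ is then isomorphic to the image of an instance in $\bW$.

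(ii) Both $F(\mu)$ and the medial map of $\bY$ solve \eqref{eq:M1}, so they agree. In any SMLDC we have $\Delta_\bot;(1\ot m)=1$. By \eqref{eq:mixunits}, $1\ot m=m\ot1$ on $\bot\ot\bot$, so also
\[ (1\ot m);\Delta_\bot=(\Delta_\bot\ot1);(1\ot1\ot m)=(\Delta_\bot\ot1);(1\ot m\ot1)=1. \]
Thus $\Delta_\bot=(1\ot m)^{-1}$, and dually $\nabla_\top=(1\op m)^{-1}$. Both are therefore preserved by $F$. For the last assertion, apply (ii) to the inclusion of $\bY$.
\end{proof}

\begin{theorem}[{\bf Converse Fox Theorem}]\label{thm:converse}
For a tame mix SLDC $\bX$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\bX$ has a cartesian coreflection in $\MIX$;
\item there is a 1-cell $\epsilon\colon\bR\to\bX$ from a CLDC through which every 1-cell from a CLDC to $\bX$ factors up to isomorphism;
\item $\bX_c$ is a medial subcategory.
\end{enumerate}
In that case the coreflection is $\B[\bX_c]$, and $\MIX(\bC,\B[\bX_c])\cong\MIX(\bC,\bX)$ for every CLDC $\bC$.
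\end{theorem}
\begin{proof}
We first claim that the objects of $\bX_c$ are those of the subcategories $\im F$, for $F\colon\bC\to\bX$ a 1-cell from a CLDC. By Lemma \ref{lem:image}, $\im F$ is medial and $F$ is a duoidal functor into it, with $p$ and $q$ the inverses of its structure isomorphisms. So each $FA$ is a bimonoid in $\im F$. Conversely, a bimonoid in a medial subcategory $\bY$ is a value of $\B[\bY]\to\bY\subseteq\bX$, which is a 1-cell from a CLDC. This proves the claim.

Clearly (i) implies (ii). Under (ii), the claim gives $\bX_c=\im\epsilon$, which is medial by Lemma \ref{lem:image}.

Assume (iii). By the claim, $\MIX(\bC,\bX)=\MIX(\bC,\bX_c)$. A 1-cell $F\colon\bC\to\bX_c$ is duoidal as above, so it has a lift $\tilde F\colon\bC\to\B[\bX_c]$ by Lemma \ref{lem:duofox}. Its structure isomorphisms lift by Proposition \ref{prop:duo}(i), and since $U$ is faithful this makes $\tilde F$ a 1-cell of $\MIX$ over $F$. If $G$ is any 1-cell over $F$, the inverses of its structure isomorphisms form its unique duoidal structure. So $G=\tilde F$ by Lemma \ref{lem:duofox}. Finally, the 2-cells of $\MIX(\bC,\bX_c)$ are exactly the duoidal transformations, and these lift uniquely by the same lemma.
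\end{proof}

\begin{corollary}\label{cor:tame}
If $\bX$ is a tame SMLDC, then $\B[\bX]$ is its cartesian coreflection in $\MIX$, where the 1-cells are not required to preserve the medial structure.
\end{corollary}
\begin{proof}
Repeat the last paragraph of the preceding proof with $\bX$ in place of $\bX_c$.
\end{proof}

\subsection{Examples}

\begin{example}
Let $\bX$ be the category of proper cones in finite-dimensional real vector spaces, with positive linear maps. Take $\ot$ and $\op$ to be the minimal and maximal tensor products. The associator is a positive map $A\ot(B\op C)\to(A\ot B)\op C$, because each element of $A$ gives a positive map $B\to A\ot B$. So $\bX$ is an isomix SLDC, whose mix maps are identity linear maps.

By \cite[Thm 1]{ALPP}, $\mix_{A,B}$ is invertible if and only if $A$ or $B$ is simplicial. Hence, by Lemma \ref{lem:isomix}, $\bX$ is not medial and every object of $\bX_c$ is simplicial. The nonzero simplicial cones form a degenerate, hence medial, subcategory. Each of them is the positive cone of the group algebra of a finite cyclic group, and the zero cone carries no bimonoid. So this subcategory is $\bX_c$. Therefore $\bX$ has a cartesian coreflection: the category of bimonoids in non-negative real matrices.
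\end{example}

\begin{example}
Coherence spaces \cite{Gir} form an isomix SLDC. The discrete spaces form a degenerate subcategory equivalent to sets and partial functions, in which $\mathbb Z/2$ is a bimonoid. So the discrete two-point space $D$ lies in $\bX_c$, and dually so does the complete two-point space $K$. Two points differing in both coordinates are incoherent in $D\ot K$ and coherent in $D\op K$, so $\mix_{D,K}$ is not invertible. By Lemma \ref{lem:isomix} and Theorem \ref{thm:converse}, coherence spaces have no cartesian coreflection in $\MIX$.
\end{example}

\begin{remark}
The same group settles the question of \cite[Ex 7.10]{KB} whether $\B[\mathbb P\text{-}\mathsf{Coh}]$ is always posetal: it never is. Give $\mathbb Z/2$ the discrete order and the constant coherence $\bot$. The graphs of its diagonal, terminal map, addition and zero are $\mathbb P$-coherence maps, since $\bot\le\bot\ot\bot$, $\bot\le\top$ and $\bot\op\bot=\bot$. They form a bimonoid, with the identity and zero as distinct endomorphisms.

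Likewise, the group algebra of $\mathbb Z/2$ in finite-dimensional vector spaces shows that \cite[Prop 7.12]{KB}, according to which $\B[\bX]$ is posetal whenever $\bX$ has negation, fails as stated. The duality lifts to $\B[\bX]$, but the evaluation maps need not. We do not use that proposition.
\end{remark}

\section{Twisted Nets}\label{sec:nets}

\subsection{Nets and Minors}

A {\bf formula} is built from atoms $a,b,c,d$ and constants $\top,\bot$ using $\ot$ and $\op$. Its {\bf leaves} are its occurrences of atoms. A set $S$ of leaves {\bf satisfies} the formula if it evaluates to true when exactly the leaves in $S$ are true, reading $\ot$ as $\wedge$ and $\op$ as $\vee$.

A {\bf net} $f\colon A\to B$ is a matrix of natural numbers $f(i,j)$, indexed by the leaves $i$ of $A$ and $j$ of $B$, with two properties:
\begin{itemize}
\item $f(i,j)=0$ unless $i$ and $j$ carry the same atom;
\item if $S$ satisfies $A$, then $\{j: f(i,j)>0\text{ for some }i\in S\}$ satisfies $B$.
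\end{itemize}
Nets compose by matrix multiplication and form a category $\bF$. A matrix into $B\ot C$, or out of $A\op B$, is a net exactly when both of its blocks are. So $\ot$ is the product and $\op$ is the coproduct, and both act on nets by block sum. The formula $\top$ is terminal and $\bot$ is initial. The evident bijections of leaves give distributors, whose axioms hold because they hold for matrices. Thus $\bF$ is a CLDC. Its medial map is also the evident bijection of leaves.

Fix one of the following two {\bf patterns}, each consisting of a set $L$ of letters and Boolean functions $P<Q$:
\begin{align*}
\text{switch:}&\quad L=\{a,b,c\}, & P&=a\wedge(b\vee c), & Q&=(a\wedge b)\vee c;\\
\text{medial:}&\quad L=\{a,b,c,d\}, & P&=(a\wedge b)\vee(c\wedge d), & Q&=(a\vee c)\wedge(b\vee d).
\end{align*}
Say that a function {\bf splits} as a conjunction, or as a disjunction, if it is one of two non-constant functions in disjoint sets of letters. Both patterns have the following properties.
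\begin{enumerate}[(P1)]
\item $P$ and $Q$ do not both split as conjunctions, and do not both split as disjunctions.
\item No monotone formula using each letter once has its value strictly between $P$ and $Q$.
\end{enumerate}
Property (P2) is \cite[Prop 7.2]{DS}. It can be seen directly: the monotone functions strictly between $P$ and $Q$ are the majority function for switch, and $P\vee(a\wedge d)$ and $P\vee(b\wedge c)$ for medial. None of these splits.

A {\bf marking} $x$ of $A$ chooses, for each $\ell\in L$, a leaf $x_\ell$ carrying the atom $\ell$. Its {\bf shape} is the Boolean function of $L$ obtained by deleting all other leaves and all constants, along with the connectives which lose an argument. Two marked leaves are {\bf joined} by the connective at their lowest common ancestor. The shape determines this connective: it is $\ot$ exactly when the two letters occur together in a minimal satisfying set.

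A {\bf valuation} extending $x$ is a function $v$ from the leaves to $\{0,1\}\cup L$, with $v(x_\ell)=\ell$ and all other values in $\{0,1\}$. Substitution gives a Boolean function $A(v)$ of $L$. If $A(v)$ depends on every letter, then it is the shape of $x$, because each maximal unmarked subformula must then evaluate to the unit of the connective above it.

Order $\{0,1\}\cup L$ by $0<\ell<1$, with the letters incomparable. Valuations $v$ and $w$ are {\bf compatible} with $f\colon A\to B$ if $f(i,j)>0$ implies $v(i)\le w(j)$. As $f$ is a net, this implies $A(v)\le B(w)$.

\begin{definition}
A {\bf minor} of $f\colon A\to B$ is a pair of markings $x$ of $A$ and $y$ of $B$ such that $f(x_\ell,y_\ell)=1$ for all $\ell$, and which extend to valuations $v,w$ compatible with $f$ with $A(v)=P$ and $B(w)=Q$. The set of minors is $M(f)$.
\end{definition}

\begin{lemma}\label{lem:jump}
Let $(x,z)$ be a minor of $f_1;\dots;f_n$. For each $\ell$ there is a unique path of nonzero entries from $x_\ell$ to $z_\ell$, and these paths mark every intermediate formula. The successive shapes are $P,\dots,P,Q,\dots,Q$. If the change occurs at $f_r$, then the markings give a minor of $f_r$, and of every composite of consecutive factors that includes $f_r$.
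\end{lemma}

We say that the minor {\bf jumps} at $f_r$.

\begin{proof}
The entry of the composite at $(x_\ell,z_\ell)$ is $1$, so there is one path and all its entries are $1$.

Consider two factors $f;g$. Let $y$ be the marking of the middle formula, and let $v,w$ be valuations extending $x,z$ and compatible with $f;g$. Put $u(y_\ell)=\ell$. For an unmarked leaf $j$, put $u(j)=1$ if $f(i,j)>0$ for some $i$ with $v(i)\ne0$, and $u(j)=0$ otherwise.

The pair $v,u$ is compatible with $f$. At unmarked $j$ this holds by definition. If $f(i,y_\ell)>0$, then $(f;g)(i,z_\ell)>0$, so $v(i)\le\ell$.

The pair $u,w$ is compatible with $g$. If $g(y_\ell,k)>0$, then $(f;g)(x_\ell,k)>0$, so $\ell\le w(k)$. Suppose $g(j,k)>0$ and $u(j)=1$, and choose $i$ with $f(i,j)>0$ and $v(i)\ne0$. Then $v(i)\le w(k)$. If $w(k)\ne1$, then $v(i)=w(k)=\ell$ for some letter $\ell$. So $i=x_\ell$ and $k=z_\ell$, and uniqueness of the path gives $j=y_\ell$, a contradiction.

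By induction on $n$, we obtain valuations of all the intermediate formulas, compatible with every factor. Their Boolean functions increase from $P$ to $Q$, so each is $P$ or $Q$ by (P2). Both depend on every letter, so these functions are the shapes. The same valuations witness the asserted minors.
\end{proof}

\begin{lemma}\label{lem:block}
A minor of $f\ot g$ or of $f\op g$ has all its marked leaves in one block, and it is a minor of that block.
\end{lemma}
\begin{proof}
The leaves $x_\ell$ and $y_\ell$ lie in the same block. If both blocks contained letters, $P$ and $Q$ would split by the same connective, contradicting (P1). The unmarked block evaluates at each end to a constant, which must be the unit of the connective. So the valuations restrict to witnesses for the marked block.
\end{proof}

\subsection{The Twisted Category}

\begin{definition}
The category $\bT$ has formulas as objects. A map is a pair $(f,\varphi)$ of a net and a function $\varphi\colon M(f)\to\mathbb Z$. The value of a composite at a minor is the value of the factor at which the minor jumps. The value of $(f,\varphi)\ot(g,\psi)$ or $(f,\varphi)\op(g,\psi)$ at a minor is that of the block containing it. Define
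\[ s\colon\bF\to\bT,\quad f\mapsto(f,0), \qquad\qquad \theta\colon\bT\to\bT,\quad(f,\varphi)\mapsto(f,\varphi+1). \]
\end{definition}

\begin{proposition}\label{prop:T}
For either pattern, $\bT$ is an SMLDC whose structure maps are the images under $s$ of those of $\bF$. The functor $\theta$ is an automorphism which strictly preserves both symmetric monoidal structures. For the switch pattern, $\bT$ is a CLDC.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:jump}, every bracketing of a composite takes at a minor the value of the same factor at the same minor. Identities have no minors. So $\bT$ is a category. By Lemma \ref{lem:block}, $\ot$ and $\op$ are bifunctors. The maps $s$ and $\theta$ are functors commuting with both.

The SMLDC axioms are equations between structure maps, so they are inherited through $s$. It remains to check naturality. Let $\kappa\colon T(A_1,\dots,A_n)\to T'(A_1,\dots,A_n)$ be an associator, unitor, symmetry, distributor or medial map. Given maps $(f_i,\varphi_i)$, the two sides of the naturality square have the same underlying net. Take a minor of it.
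\begin{itemize}
\item If its marked leaves lie in a single block $f_i$, then $\kappa$ does not change the shape. Both sides take the value of $\varphi_i$ at the same minor of $f_i$.
\item Otherwise, by Lemma \ref{lem:block}, the minor jumps at $\kappa$ on both sides, and both values are $0$.
\end{itemize}
Associators, unitors and symmetries never change a shape. So they have no minors and are fixed by $\theta$.

For the switch pattern we apply Fox's criterion \cite[Prop 5.1]{KB}. An SLDC is cartesian once it has natural maps $\Delta,e,\nabla,u$ satisfying the (co)monoid and monoidality equations. Take the images of those of $\bF$, so that only naturality needs proof. Nets into $\top$ or out of $\bot$ have no minors, so $e$ and $u$ are natural. Since $Q$ does not split as a conjunction, a minor of $\langle f,f\rangle\colon A\to B\ot B$ is marked in a single copy of $B$. Then $\Delta$ does not change the shape, and both $(f,\varphi);\Delta$ and $\Delta;((f,\varphi)\ot(f,\varphi))$ take the value of $\varphi$ at the corresponding minor of $f$. Dually, $\nabla$ is natural since $P$ does not split as a disjunction.
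\end{proof}

\begin{theorem}\label{thm:nonunique}
\begin{enumerate}[(i)]
\item There is a category with finite products and coproducts which carries infinitely many CLDC structures, and also a bicartesian LDC structure that is not symmetric.
\item There is a mix SLDC which carries infinitely many SMLDC structures.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Use the switch pattern. Transport along $\theta^n$ gives CLDC structures with the same tensor and par, and with left distributors $\theta^n\delta^L$. They are distinct, since $\delta^L_{a,b,c}$ has a minor.

Now equip $\bT$ with the natural transformations $\theta\delta^L$ and $\delta^R$. In a minor of $\delta^L_{A,B,C}$, the letters $a$ and $c$ are joined by $\ot$ in the source and by $\op$ in the target. So one of them is marked in $A$ and the other in $C$. If $c$ were in $A$, the unique splitting of $P$ would put $b$ in $A$, while the unique splitting of $Q$ would put $b$ in $C$. Hence $a$ lies to the left of $c$. By the mirror argument, $c$ lies to the left of $a$ in a minor of $\delta^R$.

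Every map occurring in an LDC axiom preserves the left-to-right order of leaves, and minors can jump only at distributors. So both sides of an axiom take the value $1$ at the minors with $a$ to the left of $c$, and $0$ at the others. We therefore have a bicartesian LDC. It is not symmetric, as the conjugate of $\theta\delta^L$ is $\theta\delta^R\neq\delta^R$.

(ii) Use the medial pattern. Leaves joined by $\op$ in the source of a distributor remain so in its target. But $a$ and $d$ are joined by $\op$ in $P$ and by $\ot$ in $Q$. So distributors have no minors, and $\theta$ is a strict automorphism of the mix SLDC $\bT$. The medial maps $\theta^n\mu$ are distinct, since $\mu_{a,b,c,d}$ has a minor.
\end{proof}

\section{Limits of the Fox Theorem}\label{sec:limits}

We need one fact about CLDCs. It is a form of Joyal's paradox \cite{KBL}, and we include its short proof.

\begin{lemma}\label{lem:joyal}
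Let $F,G\colon\bC\to\bR$ be linear functors from a Boolean algebra to a CLDC. Every object built from their values using $\times,+,\bone,\bzero$ is subterminal. Moreover $F_\ot(\bone)$ is terminal and $F_\op(\bzero)$ is initial.
\end{lemma}
\begin{proof}
We use Proposition \ref{prop:CS}. Since $\bzero\times-$ is a left adjoint, $\bzero\times\bzero$ is initial. Its two projections agree, so $\bzero$ is subterminal. If $A$ is complemented, then $\bR(Z,A)\cong\bR(A^c\times Z,\bzero)$, so $A$ is subterminal. All the objects in question are complemented. Finally, subterminal objects with maps in both directions are isomorphic, and $m_\top$ and $n_\bot$ supply the maps needed.
\end{proof}

\begin{theorem}\label{thm:limits}
\begin{enumerate}[(i)]
\item The inclusion $\BLDC\to\DLDC$ has no right biadjoint. So weak mediality cannot be dropped from Theorem \ref{thm:extended}, even if $\B[-]$ is replaced by another construction.
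\item Let $\K$ be the 2-category of SLDCs and linear transformations whose 1-cells are all the symmetric linear functors, or the Frobenius ones, or the strong ones. There is a degenerate SMLDC with no cartesian coreflection in $\K$.
\item There is an SMLDC with no cartesian coreflection in $\MIX$. So tameness cannot be dropped from Corollary \ref{cor:tame} or Theorem \ref{thm:converse}.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\bG$, $A_1$ and $A_2$ be as in Example \ref{ex:graded}. Suppose that every 1-cell from a CLDC to $\bG$ factors up to isomorphism through $\epsilon\colon\bR\to\bG$, with $\bR$ bicartesian. All values of $\epsilon$ are bimonoids. Its structure maps, and the images of maps of $\bR$, are bimonoid morphisms.

The category $\B[\bG]$ has biproducts, so Lemma \ref{lem:const} gives a linear functor $(U,\bot)\colon\B[\bG]\to\bG$, where $\B[\bG]$ is viewed as degenerate. It is duoidal, since its structure maps are unitors, identities, projections and counits. Factoring it gives $r\in\bR$ with $\epsilon_\ot r\cong A_2$ as bimonoids.

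Next let $\bC\subseteq\B[\bG]$ consist of the bialgebras supported in $\mathbb N\times\{0\}$. As $\omega$ vanishes on these degrees, the forgetful functor $\bC\to\bG$ is a strong Frobenius duoidal linear functor. Write it, up to isomorphism, as $G;\epsilon$. Put $h=G_\op A_1$ and $z=G_\ot\bzero$, so that $\epsilon_\op h\cong A_1$ and $\epsilon_\ot z\cong\top$ as bimonoids. The strength $\epsilon_\ot(\nu^G);\nu^\epsilon_{h,z}$ of $G;\epsilon$ at $(A_1,\bzero)$ is invertible. Hence $\nu^\epsilon_{h,z}$ has a section in $\B[\bG]$.

The map $m_\ot\colon\epsilon_\ot z\ot\epsilon_\ot r\to\epsilon_\ot(z\times r)$ has a retraction in $\B[\bG]$. Indeed, $\top$ is initial in $\B[\bG]$, so $\top\cong\epsilon_\ot z\to\epsilon_\ot\bone$ is $m_\top$. Naturality and the unit law then show that $m_\ot;\epsilon_\ot(\pi_1)$ is the unitor.

Now take \eqref{eq:LF3} for $\epsilon$ at $(h,z,r)$. Its left side is a bimonoid morphism. Composing with the section and the retraction, we find that $\delta^R_{A_1,\top,A_2}$ is a bimonoid morphism. This contradicts Example \ref{ex:graded}.

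\smallskip
(ii) Let $\bV$ be the category of sequences $(V_n)_{n\ge0}$ of finite-dimensional rational vector spaces with $V_n\ne0$ for all but finitely many $n$. It is compact closed under the pointwise tensor product, and we view it as a degenerate SMLDC. Let $E_k$ be the sequence which is $0$ for $n<k$ and $\mathbb Q$ for $n\ge k$. Suppose $\bR$ is a cartesian coreflection of $\bV$. By Lemma \ref{lem:joyal}, the axioms for linear transformations hold automatically between linear functors from a Boolean algebra to $\bR$.

For the first two classes of 1-cells, test with the terminal category $1$. By Lemma \ref{lem:joyal}, any two linear functors $1\to\bR$ are isomorphic. But $E_0$ and $E_1$ are commutative Frobenius algebras, so they define non-isomorphic symmetric Frobenius linear functors $1\to\bV$. This is a contradiction.

For strong functors, test with the Boolean algebra $2=\{0<1\}$. By Lemma \ref{lem:joyal}, $0\mapsto\bzero$ and $1\mapsto\bone$ defines a strong Frobenius functor $I\colon2\to\bR$. For every $F\colon2\to\bR$ there is a 2-cell $I\Rightarrow F$, with components
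\[ \bzero\to F_\ot0,\qquad \bone\to F_\ot1,\qquad F_\op0\to\bzero,\qquad F_\op1\to\bone. \]
So some $F\in\K(2,\bV)$ has a 2-cell to every object of $\K(2,\bV)$. Put $V=F_\ot0$, and let $e\colon V\to F_\ot1\cong\top$ be the image of $0<1$. As $F_\ot$ is strong, $1\ot e\colon V\ot V\to V$ is invertible. Hence $e_n\ne0$ whenever $V_n\ne0$.

For each $k$, the inclusion $E_k\to\top$ defines a strong symmetric monoidal functor $2\to\bV$. By Proposition \ref{prop:CS} it extends to a strong symmetric linear functor $G^k$. A 2-cell $F\Rightarrow G^k$ factors $e$ through $E_k$, so $e_n=0$ for $n<k$. As $k$ is arbitrary, every $V_n$ is zero, which is impossible in $\bV$.

\smallskip
(iii) Let $\bT$ be given by the medial pattern, and suppose $\epsilon\colon\bR\to\bT$ is a cartesian coreflection. By the proof of Theorem \ref{thm:nonunique}(ii), both $s_0=s$ and $s_1=s;\theta$ are 1-cells $\bF\to\bT$ of $\MIX$, and they differ on $\mu_{a,b,c,d}$. Choose 1-cells $G_i\colon\bF\to\bR$ and invertible 2-cells $\gamma_i\colon G_i;\epsilon\Rightarrow s_i$.

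For an atom $\ell$, the formulas involving no other atom form a CLDC $\bF_\ell$. They have no markings, so $s_0=s_1$ on $\bF_\ell$. Composition with $\epsilon$ is fully faithful on $\MIX(\bF_\ell,\bR)$. Hence there is an isomorphism $\beta_\ell\colon G_0\ell\to G_1\ell$ with
\[ \epsilon(\beta_\ell)=\gamma_{0,\ell};\gamma_{1,\ell}^{-1}. \]

Each $G_i$ preserves finite products and coproducts, and so preserves the medial map. Since $\gamma_i$ is monoidal, $s_i(\mu_{a,b,c,d})$ is obtained from $\epsilon(\mu_{G_ia,G_ib,G_ic,G_id})$ by conjugating with the structure isomorphisms of $\epsilon$ and the four maps $\gamma_{i,\ell}$. Naturality of the medial map of $\bR$ along the $\beta_\ell$ now gives $s_0(\mu_{a,b,c,d})=s_1(\mu_{a,b,c,d})$, a contradiction.

Finally, $\bT$ satisfies condition (iii) of Theorem \ref{thm:converse}. Every formula is a value of $s$, and so is a bimonoid in the SMLDC $\bT$. Thus $\bT_c=\bT$ is medial.
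\end{proof}

\begin{corollary}
The inclusion of CLDCs into SLDCs has no right biadjoint, whether the 1-cells are the symmetric linear functors, the Frobenius ones, the strong ones, or the strong Frobenius ones. The same holds for the inclusion of CLDCs into $\MIX$.
\end{corollary}
\begin{proof}
Only strong Frobenius functors are not covered by Theorem \ref{thm:limits}. An SLDC with no map $\bot\to\top$ receives no such functor from a CLDC. The discrete category $\mathbb Z$, with $i\ot j=i+j$ and $i\op j=i+j-1$, is an example.
\end{proof}

\end{document}
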